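\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Identifiability of an open Jackson network from\\ the arrival and departure times of its customers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an open Jackson network of single server nodes whose interior is hidden, so that only the times at which customers enter and leave are seen. By Weber's theorem, such data cannot reveal the order of servers in series. We prove that nothing else is lost, for every routing without self-loops and all service rates outside a proper algebraic set. That is, the law of the matched arrival and departure times determines the number of nodes, the routing and the service rates up to this interchange. Among feed-forward networks, the total population process already suffices. As an application, we answer an open question on the time reversibility of that process.
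\end{abstract}

\noindent{\bf AMS classification:} Primary 60K25; Secondary 60J27, 62M05

\noindent{\bf Keywords:} Jackson network, identifiability, network tomography, interchangeability, phase type distribution, time reversibility

\section{Introduction}

We study an open Jackson network that is seen only from outside. Customers arrive in a Poisson stream, move among finitely many exponential single server nodes by Markov routing, and eventually leave. An observer notes when each customer enters and when the same customer leaves. We call these data the end-to-end record. A weaker observer only follows the total population. Neither of them sees any node or knows how many nodes there are. This is a common situation in the measurement of communication networks and distributed services.

The basic question is whether the law of the data determines the network. Two obstacles are well known. If every node had infinitely many servers, the record would reveal nothing about the interior except the sojourn time distribution. This distribution is of phase type, and it has many representations \cite{OCin1989}. For single servers, Weber \cite{Webe1979} proved that exponential queues in series can be reordered without changing the law of their output (see also \cite{TsouWalr1987}). Hence the problem is to find all the ambiguities.

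Inference for queues has a large literature, which is surveyed in \cite{AsanNazaTayl2021}. The closest works are the study of inverse problems and probing by Baccelli, Kauffmann and Veitch \cite{BaccKaufVeit2009}, and a recent preprint on the inference of Jackson networks from end-to-end data \cite{Infe2026}. As far as we know, the available results are subject to one of the following restrictions.
\begin{itemize}
\item[(a)] The topology, typically a path or a tree, is given, and only rates are sought.
\item[(b)] The nodes of entry and exit are observed, and an invertibility or rank condition is imposed.
\end{itemize}

We remove both restrictions. For every routing without self-loops and for generic service rates, we show that any Jackson network with the same end-to-end law, whatever its size, arises by relabelling the nodes and applying Weber's interchange. Feedback is allowed. This is a converse to Weber's theorem. For feed-forward networks, we obtain the same conclusion from the total population alone.

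The difficulty is that a lone customer determines its generator only up to similarity, so the individual nodes are not visible. We recover them from the interaction of two customers. If a second customer crosses the network very quickly, it must use a short route, and it is obstructed when the first customer stands on that route. The leading term of this obstruction is a diagonal matrix, which separates the nodes on shortest routes. We subtract the effect of these nodes and repeat the argument for longer routes. Nodes that lie on exactly the same shortest routes cannot be separated in this way. For them we compute the next term. It leaves finitely many possibilities, and we show that only Weber's survive.

Casamayor Pujol, Rouska and Sedlak \cite{CasaRousSedl2026} deduced from Weber's theorem that the total population of a tandem is time reversible. They left open the case of feed-forward networks with branching and merging. We show that, for generic service rates, it is reversible only for tandem lines in parallel.

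There are five more sections. Section~\ref{sec:model} describes the network and the matrices that can be observed. Section~\ref{sec:main} states Theorems~\ref{thm:record} and~\ref{thm:population}, and Section~\ref{sec:proofs} proves them. Reversibility is treated in Section~\ref{sec:application}. Section~\ref{sec:concluding} lists what remains open.

\section{Jackson network observed from outside}
\label{sec:model}

A network $\N$ has nodes $1,\ldots,d$. Node $k$ has one first-come first-served server with exponential service times of rate $\mu_k>0$. Customers arrive at rate $\lambda>0$ and enter at node $k$ with probability $\alpha_k$. After service at $k$, a customer moves to $l$ with probability $p_{kl}$ and leaves with probability $p_{k0}=1-\sum_{l=1}^d p_{kl}$. The row vector $\alpha$ and the matrix $P=(p_{kl})$ form the \emph{routing}. We call $k\to l$ an \emph{edge} if $p_{kl}>0$. All networks in this paper satisfy the following conditions.
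\begin{itemize}
\item[(i)] $p_{kk}=0$ for all $k$.
\item[(ii)] A customer visits each node with positive probability, and leaves with probability one.
\end{itemize}
The network is \emph{feed-forward} if its edges form no directed cycle. For a fixed routing, a statement holds for \emph{generic} $\mu$ if it holds for all $\mu\in(0,\infty)^d$ outside the zero set of some nonzero polynomial.

We write $e_k$ for the $k$-th unit row vector, and put $E_k=e_k^{\top}e_k$ and $\Pi_R=\sum_{k\in R}E_k$. The submatrix of $X$ with rows in $R$ and columns in $S$ is $X_{RS}$, and $[X,Y]=XY-YX$. Vectors and matrices indexed by a set of nodes are extended by zero when necessary. Objects of a second network $\N'$ carry a prime.

\subsection{Equivalence and interchangeability}

Let the network be empty at time $0$. Its \emph{record} is the sequence of pairs formed by the arrival and departure times of the successive customers. Its \emph{total population} $L(t)$ is the number of customers present at time $t$.

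\begin{definition}
Two networks are \emph{record equivalent} if their records have the same law. They are \emph{population equivalent} if their processes $\{L(t)\}$ have the same law.
\end{definition}

The first property implies the second, and neither requires stability. For stable networks, the stationary versions give the same notions. Indeed, the law from the empty state is the stationary law conditioned on $L(0)=0$, and the stationary law is its limit under time shifts.

\begin{definition}
An edge $k\to l$ is \emph{tight} if $p_{kl}=1$, $\alpha_l=0$, and no other edge ends at $l$. By (ii), the tight edges split the nodes into disjoint paths, which we call \emph{lines}. A line may consist of one node. A \emph{line permutation} is a permutation $\pi$ of the nodes that maps each line onto itself. The network $\N^\pi$ is obtained from $\N$ by giving each node $k$ the rate $\mu_{\pi(k)}$.
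\end{definition}

Customers enter only at first nodes of lines, and an edge that is not tight goes from a last node to a first node. The following form of Weber's theorem is derived in Appendix~\ref{app:weber}.

\begin{lemma}
\label{lem:weber}
For every line permutation $\pi$, the networks $\N$ and $\N^\pi$ are record equivalent.
\end{lemma}

\subsection{One and two customers}

A lone customer moves according to the matrix $Q=(q_{kl})$ and leaves according to the column vector $\beta$, where
\[
Q=\diag(\mu)(P-I),\qquad \beta_k=\mu_kp_{k0}.
\]
Its sojourn time has density $\alpha e^{tQ}\beta$. We call $\N$ \emph{minimal} if the rows $\alpha Q^i$, $i\ge0$, span $\R^d$ and the columns $Q^i\beta$, $i\ge 0$, do so too. The next lemma is proved in Appendix~\ref{app:minimal}.

\begin{lemma}
\label{lem:minimal}
For every routing, $\N$ is minimal for generic $\mu$.
\end{lemma}

Suppose that an \emph{old} customer is alone at node $x$ when a \emph{new} customer arrives, and suppress all further arrivals. For $s\in\{\old,\new\}$, let $G^s(t)_{xz}$ be the density of the event that the first departure occurs after time $t$, that customer $s$ departs, and that the other customer is then at $z$. Write
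\[
G^s(t)=\sum_{n\ge0}\frac{t^n}{n!}\,G^s_n,\qquad G(t)=G^{\old}(t)+G^{\new}(t),\qquad G_n=G^{\old}_n+G^{\new}_n .
\]

We describe $G^s_n$ as a sum over histories. A \emph{step} is a move from $k$ to $l$ with $q_{kl}\ne0$, and its weight is $q_{kl}$. We allow the \emph{null step} $l=k$, whose weight is $-\mu_k$. In a \emph{history} of length $n$ from $x$ to $z$, the old customer starts at $x$, and the new one enters at some node $y$ with weight $\alpha_y$. Then $n$ steps are made, each by one of the two customers. Finally, one customer exits from its node $k$ with weight $\beta_k$, while the other is at $z$. The weight of the history is the product of these weights.

When both customers are at one node, the one who came later is \emph{waiting}. A null step does not change this order. A step or an exit made by a waiting customer is a \emph{violation} at that node. In the generator of the two customer system, exactly the customers who are not waiting contribute their rows of $Q$. Expanding the $n$-th power of this generator, we see that $(G^s_n)_{xz}$ is the total weight of the histories of length $n$ from $x$ to $z$ in which customer $s$ exits and no violation occurs.

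The next lemma adapts a standard argument for hidden Markov chains (see, e.g., \cite{ItoAmarKoba1992,Ryde1996}). Note that $\N'$ need not be minimal.

\begin{lemma}
\label{lem:phi}
Let $\N$ be minimal and record equivalent to $\N'$. Let $\mathcal A'$ be the algebra generated by the identity, $Q'$, $\beta'\alpha'$ and all $G'^{s}_n$. Then $\lambda=\lambda'$, and there is an algebra homomorphism $\varphi:\mathcal A'\to\R^{d\times d}$ which sends each generator to its unprimed version and satisfies
\begin{equation}
\label{eq:phi}
\alpha'X\beta'=\alpha\,\varphi(X)\,\beta,\qquad X\in\mathcal A'.
\end{equation}
The same holds for population equivalence, with $G_n$ in place of $G^s_n$.
\end{lemma}

\begin{proof}
The first arrival time determines $\lambda$. Consider a first busy period in which $L$ stays at $1$ for times $u_0,\ldots,u_r$ and, in between, at $2$ for times $t_1,\ldots,t_r$, where the $i$-th stay at $2$ is ended by customer $s_i$. Its density is
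\begin{equation}
\label{eq:busy}
\lambda^re^{-\lambda(\sum u_i+\sum t_i)}\,\alpha e^{u_0Q}G^{s_1}(t_1)e^{u_1Q}\cdots G^{s_r}(t_r)e^{u_rQ}\beta .
\end{equation}
Comparing Taylor coefficients gives $\alpha'X'\beta'=\alpha X\beta$ whenever $X$ is a product of the matrices $Q$ and $G^s_n$, and $X'$ is the same product for $\N'$. Factors $\beta\alpha$ only split such a number into a product of such numbers. So the equality holds for every noncommutative polynomial $X$ in the generators. If $X'=0$, then $\alpha Q^iXQ^j\beta=0$ for all $i,j$, and $X=0$ by minimality. Hence $\varphi(X')=X$ is well defined. For population equivalence, sum \eqref{eq:busy} over the $s_i$.
\end{proof}

We write $X'\mapsto X$ to mean that $X'\in\mathcal A'$ and $\varphi(X')=X$.

\section{Shortest routes and main results}
\label{sec:main}

A \emph{route} of length $n$ is a sequence of nodes $(k_0,\ldots,k_n)$ whose weight $\alpha_{k_0}q_{k_0k_1}\cdots q_{k_{n-1}k_n}\beta_{k_n}$ is nonzero. Let $a_k$ be the least number of steps needed to reach $k$ after entering, and let $b_k$ be the least number of steps needed from $k$ before exiting. We call $a_k$ the \emph{level} of $k$. Along an edge, the level increases by at most one. Put
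\[
\ell_k=a_k+b_k,\qquad f_k=(\alpha Q^{a_k})_k,\qquad g_k=(Q^{b_k}\beta)_k,\qquad c_k=f_kg_k .
\]
A \emph{shortest route through} $k$ is a route of length $\ell_k$ that visits $k$. It has no null step, its weight is positive, and it visits $k$ only at index $a_k$. The total weight of these routes is $c_k>0$.

\begin{definition}
Two nodes belong to the same \emph{class} if they have the same set of shortest routes. The nodes of a class have distinct levels. A \emph{run} is a maximal subset of a class whose levels are consecutive integers.
\end{definition}

Successive nodes of a run are joined by an edge, and every line is contained in a run. A run may be much larger than a line, because its nodes may have further edges which the shortest routes of the run do not use. We can now state the main results.

\begin{theorem}
\label{thm:record}
Fix a routing. For generic $\mu$ and every $\lambda>0$, a network $\N'$ with any number of nodes is record equivalent to $\N$ if and only if, after its nodes are relabelled, it equals $\N^\pi$ for some line permutation $\pi$.
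\end{theorem}

\begin{theorem}
\label{thm:population}
The statement of Theorem~\ref{thm:record} holds with population equivalence in place of record equivalence in each of the following cases.
\begin{itemize}
\item[{\rm(a)}] Both $\N$ and $\N'$ are feed-forward.
\item[{\rm(b)}] Every class of $\N$ is a single node, and $\N'$ is arbitrary.
\end{itemize}
\end{theorem}

\begin{remark}
The routing probabilities need not be generic, and no genericity is required of $\N'$. If $\N$ has no tight edge, it is determined up to relabelling. Condition (b) holds, for example, if $\alpha_k>0$ for all $k$, or if $p_{k0}>0$ for all $k$.
\end{remark}

\begin{remark}
The proofs of necessity use only the busy periods in which at most two customers are present at any time.
\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}

We identify the nodes in increasing order of $\ell_k$. This requires two preparations. The first is an expansion of the interaction between two customers, and the second is a lemma on permutations of a run. Throughout, $\ell\ge0$ is an integer and
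\[
K=\{k;\ \ell_k<\ell\},\qquad F=\{k;\ \ell_k=\ell\}.
\]
The nodes of $K$ will be those already identified, and the nodes of $F$ are treated next.

\subsection{Expansion of the interaction}

Let $(\Delta^s_n)_{xz}$ be the total weight of the histories of length $n$ from $x$ to $z$ in which customer $s$ exits, some violation occurs, and no violation occurs at a node of $K$.

\begin{lemma}
\label{lem:subtract}
In the setting of Lemma~\ref{lem:phi}, suppose that $K'=K$ and $E'_k\mapsto E_k$ for all $k\in K$. Then $\Delta'^{s}_n\mapsto\Delta^s_n$ for all $s$ and $n$. Under population equivalence, the same holds for $\Delta^{\old}_n+\Delta^{\new}_n$.
\end{lemma}

\begin{proof}
The matrix $H^s_n=G^s_n+\Delta^s_n$ counts the histories with no violation in $K$. Merge all nodes outside $K$ into one symbol $*$, and put $E_*=I-\Pi_K$. Whether a history has a violation in $K$ depends only on the merged paths $(x_0,\ldots,x_i)$ and $(y_0,\ldots,y_j)$ of the old and new customers, on the order of the steps, and on $s$. For fixed such data, the total weight is
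\[
(\alpha Y\beta)X\quad\text{if } s=\new,\qquad X\beta\alpha Y\quad\text{if } s=\old,
\]
where $X=E_{x_0}QE_{x_1}\cdots QE_{x_i}$ and $Y=E_{y_0}QE_{y_1}\cdots QE_{y_j}$. The same formulas hold for $\N'$. Hence $H'^{s}_n\mapsto H^s_n$ by Lemma~\ref{lem:phi}, and the claim follows by subtraction.
\end{proof}

Let $u_k$ be the total weight of the routes of length $\ell+1$ that visit $k$, null steps included. Call an edge $x\to z$ \emph{critical} if $a_x+1+b_z=\ell$ and at least one of its ends is in $F$. Both ends are then in $K\cup F$. For such an edge, let $r_{xz}=f_xq_{xz}g_z$. Define
\begin{align*}
C&=\sum_{k\in F}c_kE_k, & \Theta&=\sum_{k\notin K}u_kE_k-\sum_{k\in F}c_k\mu_kE_k,\\
A&=\sum_{k\in F}a_kE_k, & Z&=\sum_{x\to z\text{ critical}}r_{xz}E_xQE_z-\sum_{k\in F}c_k\mu_kE_k .
\end{align*}

\begin{lemma}
\label{lem:expansion}
We have $\Delta^{\new}_\ell=C$, $\Delta^{\old}_\ell=0$, and
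\begin{align}
\Delta^{\new}_{\ell+1}&=\ell\,CQ+[Q,CA]+\Theta,\label{eq:new}\\
\Delta^{\old}_{\ell+1}&=CQ+QC-Z.\label{eq:old}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma_k=c_k$ for $k\in F$ and $\gamma_k=0$ otherwise.

Suppose first that the new customer exits. A violation at $k\notin K$ requires its route to visit $k$, so this route has length at least $\ell$. If the old customer makes no step, the history is counted exactly when $x\notin K$ and the route visits $x$. These histories contribute $C$ for $n=\ell$ and $\sum_{k\notin K}u_kE_k$ for $n=\ell+1$.

In the remaining histories, $n=\ell+1$, the old customer makes one step from $x$ to $z$, and the new customer follows a shortest route $(k_0,\ldots,k_\ell)$ through a node of $F$. Let the old customer step while the new one is at $k_i$, where $0\le i\le\ell$. This step is never a violation. If $z=x$, the history is counted exactly when $x\in F$ lies on the route, whatever $i$ is. This gives $(\ell+1)\gamma_xq_{xx}$.

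If $z\ne x$, there is a violation at $x$ exactly when $k_j=x$ for some $j<i$, and at $z$ exactly when $k_j=z$ for some $j>i$. If both occur, the edge $x\to z$ yields a shorter route through $x$ and $z$, so that $x,z\in K$. Hence the counted histories fall into two disjoint cases. Either $x\in F$ lies on the route and $i>a_x$, or $z\in F$ lies on the route and $i<a_z$. Their total weight is $(b_x\gamma_x+a_z\gamma_z)q_{xz}$. Since $b_x=\ell-a_x$ on $F$, adding the contributions gives \eqref{eq:new}.

Suppose next that the old customer exits, and consider a violation at $k\notin K$. Before it, the new customer has made at least $a_k$ steps. From then on, the old customer makes at least $b_k$ steps. There is also one further step. It is the violating step if the new customer is waiting, and it is the step that brought the old customer to $k$ if the old customer is waiting. Thus $\Delta^{\old}_\ell=0$. For $n=\ell+1$, we must have $k\in F$, and the history has one of the following forms.
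\begin{itemize}
\item[(1)] $k=x$. The new customer goes to $x$ in $a_x$ steps and then steps to $z$, where $z=x$ is allowed. After this, the old customer makes $b_x$ steps and exits.
\item[(2)] $k=z\ne x$. The new customer goes to $z$ in $a_z$ steps. After this, the old customer steps to $z$, makes $b_z$ more steps and exits.
\end{itemize}
The total weights of these forms are $\gamma_xq_{xz}$ and $q_{xz}\gamma_z$. This gives the diagonal of \eqref{eq:old}.

Let $z\ne x$. Form (1) has a second violation exactly when the old customer passes through $z$, which can happen only at its first step. Form (2) has a second violation exactly when the new customer passes through $x$, which can happen only just before $z$. In both cases $x\to z$ is critical, and the history is the same: the new customer goes to $x$, it steps to $z$, the old customer steps to $z$, and the old customer goes to the exit. These histories have total weight $r_{xz}q_{xz}$, and they have violations at both $x$ and $z$. If $x,z\in F$, they have been counted twice. If one of $x,z$ is in $K$, they have been counted once but must be excluded. In either case we subtract them once, which proves \eqref{eq:old}.
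\end{proof}

\subsection{Permutations of a run}
\label{sec:runs}

Let $R\subset F$ be a run, with common value $c_R$ of $c_k$. When we work in $R$, we number its nodes $1,\ldots,m$ by increasing level. Then
\[
Q_{RR}=B_R+Q_R^-,
\]
where $B_R$ is upper bidiagonal with entries $-\mu_j$ and $q_{j,j+1}>0$, and $Q^-_R$ is strictly lower triangular. Let $\pi$ be a permutation of $F$ that maps each run onto itself, extended by the identity outside $F$. The rows
\begin{equation}
\label{eq:newton}
\tilde e_j=e_1\prod_{i<j}(B_R+\mu_{\pi(i)}I),\qquad j=1,\ldots,m,
\end{equation}
form a basis of $\R^R$, because the last nonzero entry of $\tilde e_j$ is the $j$-th one. Such changes of basis are familiar from canonical forms of acyclic phase type distributions \cite{Cuma1982}. Let $\tilde E_j$ be the matrix on $R\times R$ such that $\tilde e_j\tilde E_j=\tilde e_j$ and $\tilde e_i\tilde E_j=0$ for $i\ne j$. Then $\tilde E_j-E_j$ is strictly lower triangular. Put
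\[
M=\sum_{k\in F}a_k(\tilde E_k-E_k).
\]

\begin{lemma}
\label{lem:rigid}
Fix a routing. For generic $\mu$, the following holds for all $\ell$ and all $\pi$ as above. If
\begin{align}
&[Q,CM]_{xz}=0\quad\text{unless $x$ and $z$ are in the same run of $F$},\label{eq:off}\\
&c_R\,[Q^-_R,M_{RR}]=\sum_{k\in R}u_k(E_k-\tilde E_k)\quad\text{for every run }R\subset F,\label{eq:in}
\end{align}
then $\pi$ is a line permutation.
\end{lemma}

\begin{proof}
There are finitely many pairs $(\ell,\pi)$ with $F\neq\emptyset$. For each of them, \eqref{eq:off} and \eqref{eq:in} are rational equations in $\mu$ without poles in $(0,\infty)^d$. So it suffices to show that $\pi$ is a line permutation if they hold for \emph{all} $\mu>0$. We assume this.

Cut each run after every $j$ such that $\pi$ maps $\{1,\ldots,j\}$ onto itself, and call the pieces \emph{segments}. We will show that all edges $j\to j+1$ inside a segment are tight, which proves the lemma. Note that
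\[
\bar e_j:=e_1\prod_{i<j}(B_R+\mu_iI)=q_{12}\cdots q_{j-1,j}\,e_j .
\]
Hence the rows $\tilde e_j$ of a segment $S$ are, up to a common factor, the rows obtained by applying \eqref{eq:newton} to $S$ alone. Consequently $\sum_{k\in S}\tilde E_k=\Pi_S$, and $M$ is block diagonal with one block $M_S$ for each segment. This block depends only on the rates in $S$, and it vanishes when those rates are all equal.

Let $t_j=\sum_{i\le j}(\mu_i-\mu_{\pi(i)})$. Comparing the two leading coefficients of the polynomials in $B_R$, we have $\bar e_{j+1}=\tilde e_{j+1}+t_j\tilde e_j$ modulo $e_1,\ldots,e_{j-1}$. Since $a_{j+1}=a_j+1$, this gives
\begin{equation}
\label{eq:sub}
M_{j+1,j}=-t_j/q_{j,j+1}.
\end{equation}
If $j$ and $j+1$ are in one segment, then $t_j$ is a nonzero polynomial. Thus, for generic $\mu$, the strictly lower triangular matrix $M_S$ has no zero on its subdiagonal. Then $M_Sv=0$ forces a column $v$ to be supported on the last node of $S$, and $vM_S=0$ forces a row $v$ to be supported on its first node.

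\smallskip
\emph{Edges that leave or enter a run.} Let $S$ and $T$ be segments of different runs. By \eqref{eq:off}, $M_SQ_{ST}$ is a positive multiple of $Q_{ST}M_T$. The first matrix does not depend on the rates in $T$, and the second vanishes when those rates are all equal. Hence both vanish identically. For a node $z\notin F$, \eqref{eq:off} directly gives $M_SQ_{Sz}=0$ and $Q_{zS}M_S=0$. So an edge that leaves a run starts at the last node of a segment, and an edge that enters a run ends at the first node of a segment.

\smallskip
\emph{The numbers $u_k$.} Let $j$ and $j+1$ be in one segment, and consider a route of length $\ell+1$ that visits $j$. It cannot exit from $j$, because $b_j>0$. So its last visit to $j$ is followed by a node $i\ne j$ of the same run. If $i<j$, the route has length at least $a_j+1+b_i\ge\ell+2$. Hence $i=j+1$. In the same way, if the route visits $j+1$, its first visit is preceded by $j$. Thus $u_j=u_{j+1}$. The right side of \eqref{eq:in} is therefore zero, and
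\begin{equation}
\label{eq:commute}
[Q^-_R,M_{RR}]=0 .
\end{equation}

\smallskip
\emph{Backward edges inside a run.} For different segments $S,T$ of $R$, \eqref{eq:commute} gives $M_S(Q_R^-)_{ST}=(Q_R^-)_{ST}M_T$. Both sides vanish by the argument used above. So a backward edge from $S$ to $T$ goes from the last node of $S$ to the first node of $T$.

Now number the nodes of a single segment $1,\ldots,m$. Suppose that it contains a backward edge, and let $h$ be the least value of $j-i$ over its backward edges $j\to i$. Assume that $h\le m-2$. By \eqref{eq:sub}, the entry $(i+h+1,i)$ of \eqref{eq:commute} reads
\[
q_{i+h+1,i+1}\,\frac{t_i}{q_{i,i+1}}=q_{i+h,i}\,\frac{t_{i+h}}{q_{i+h,i+h+1}},\qquad 1\le i\le m-h-1 .
\]
One of the probabilities $p_{i+h,i}$, $1\le i\le m-h$, is positive, so all of them are. Taking $i=1$, we obtain the polynomial identity
\[
\mu_{h+2}\,(\mu_1-\mu_{\pi(1)})=\kappa\,\mu_1t_{h+1}
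\]
with a constant $\kappa$. Since $\pi(1)\ne1$, the left side is not divisible by $\mu_1$, which is a contradiction. Hence $m\to1$ is the only possible backward edge in the segment.

We have shown that, for $j<m$, the edge $j\to j+1$ is the only edge out of $j$ and the only edge into $j+1$. Also $b_j>0$ and $a_{j+1}>0$. So this edge is tight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:record}}
\label{sec:proofrecord}

Sufficiency is Lemma~\ref{lem:weber}. For necessity, we take $\mu$ such that $\N$ and all the networks $\N^\pi$ have the following properties.
\begin{itemize}
\item[(4a)] The network is minimal, and its service rates are distinct.
\item[(4b)] If $\ell_k=\ell_l$ and $c_k=c_l$, then $k$ and $l$ are in the same class.
\item[(4c)] The conclusion of Lemma~\ref{lem:rigid} holds.
\end{itemize}
These properties are generic. For (4a) and (4c), this follows from Lemmas~\ref{lem:minimal} and~\ref{lem:rigid}. For (4b), let $\ell_k=\ell_l$, and suppose that a shortest route through $k$ misses $l$. Then the polynomial $c_k$ has a monomial without $\mu_l$, whereas $\mu_l$ divides $c_l$.

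Let $\N'$ be record equivalent to $\N$. We prove the following statement by induction on $\ell$.
\begin{quote}
$(\mathrm H_\ell)$ After a line permutation of $\N$ and a relabelling of $\N'$, we have $K'=K$ and $E'_k\mapsto E_k$ for all $k\in K$.
\end{quote}
It is trivial for $\ell=0$. Assume $(\mathrm H_\ell)$. Lemmas~\ref{lem:subtract} and~\ref{lem:expansion} give
\begin{equation}
\label{eq:three}
C'\mapsto C,\qquad Z'\mapsto Z,\qquad [Q',C'A']+\Theta'\mapsto[Q,CA]+\Theta .
\end{equation}
We use these three relations in turn.

\medskip
\emph{Step 1: classes.} For $c>0$, let $W=\{k\in F;\ c_k=c\}$ and $\Pi=\Pi_W$, and define $W'$ and $\Pi'$ in the same way. Take a polynomial that is $1$ at $c$ and $0$ at all other diagonal values of $C$ and $C'$. Applying it to $C'\mapsto C$ gives $\Pi'\mapsto\Pi$. For $0\le r\le\ell$, we have
\[
\alpha Q^r\Pi Q^{\ell-r}\beta=c\cdot\#\{k\in W;\ a_k=r\},
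\]
and the same formula holds for $\N'$. By \eqref{eq:phi}, $W$ and $W'$ have equally many nodes at each level. Suppose that they are not empty. By (4b), $W$ is a class, so we may label the nodes of both sets $1,\ldots,m$, with common levels $a_1<\cdots<a_m$. The number
\[
\alpha Q^{a_1}\Pi Q^{a_2-a_1}\Pi\cdots Q^{a_m-a_{m-1}}\Pi Q^{\ell-a_m}\beta
\]
is the total weight of the routes of length $\ell$ that visit all nodes of $W$. It equals $c$, and therefore so does its primed version. The shortest routes through any one node of $W'$ have positive weights with sum $c$. Hence each of them visits all of $W'$, and $W'$ is a class of $\N'$ with the same runs as $W$.

Let $y_j=\alpha Q^{a_j}\Pi$ and $x_j=\Pi Q^{\ell-a_j}\beta$. The last nonzero entry of $y_j$ and the first nonzero entry of $x_j$ are the $j$-th ones. So the matrices $x_iy_j$ form a basis of the matrices on $W\times W$, and the same is true for $\N'$. Moreover, $x'_iy'_j\mapsto x_iy_j$ and $y'_jx'_i=y_jx_i$. Let $\tau$ be the linear map with $\tau(y'_j)=y_j$. It follows that every matrix $X'$ on $W'\times W'$ belongs to $\mathcal A'$ and satisfies
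\begin{equation}
\label{eq:tau}
\tau(vX')=\tau(v)\,\varphi(X'),\qquad v\in\R^{W'}.
\end{equation}
Put $\hat e_j=\tau(e'_j)$. Then
\begin{equation}
\label{eq:flag}
\operatorname{span}(\hat e_1,\ldots,\hat e_j)=\operatorname{span}(y_1,\ldots,y_j)=\operatorname{span}(e_1,\ldots,e_j).
\end{equation}

\medskip
\emph{Step 2: runs.} The critical edges with both ends in $W$ are the edges $j\to j+1$ inside its runs, and $r_{j,j+1}=c$ for each of them. Hence $B=c^{-1}\Pi Z\Pi$ is block diagonal, with the blocks $B_R$ of Section~\ref{sec:runs}. The same holds for $B'$, and $B'\mapsto B$ by \eqref{eq:three}. Thus \eqref{eq:tau} gives
\begin{equation}
\label{eq:recursion}
\hat e_jB=-\mu'_j\hat e_j+q'_{j,j+1}\hat e_{j+1},
\end{equation}
where the last term is absent if $j$ is the last node of a run, and $q'_{j,j+1}>0$ otherwise.

If $j$ is the last node of a run, the space \eqref{eq:flag} is invariant under $B$. The eigenvalues of $B$ on this space are $-\mu_1,\ldots,-\mu_j$, and they are also $-\mu'_1,\ldots,-\mu'_j$. Therefore $\mu'_k=\mu_{\pi(k)}$ for a permutation $\pi$ that maps each run onto itself. The rows $\hat e_k$, $k\in R$, span an invariant space on which $B$ has the same eigenvalues as on $\R^R$. Since all eigenvalues of $B$ are simple, this space is $\R^R$. By \eqref{eq:flag}, $\hat e_k$ is then a multiple of $e_k$ when $k$ is the first node of $R$. Now \eqref{eq:recursion} shows that every $\hat e_k$ is a multiple of the row $\tilde e_k$ in \eqref{eq:newton}. Doing this for all $c$, we obtain $F'=F$ and a permutation $\pi$ of $F$ such that
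\begin{equation}
\label{eq:tilde}
E'_k\mapsto\tilde E_k,\qquad k\in F .
\end{equation}

\medskip
\emph{Step 3: lines.} By \eqref{eq:tilde}, $A'\mapsto A+M$. So the last relation of \eqref{eq:three} becomes
\begin{equation}
\label{eq:theta}
\Theta'\mapsto\Theta-[Q,CM].
\end{equation}
The matrices $\Theta'$ and $\Theta$ are diagonal, and $\Pi'_R\mapsto\Pi_R$ for each run $R\subset F$. Hence $[Q,CM]$ commutes with each $\Pi_R$. Its entries with both indices outside $F$ are zero, so \eqref{eq:off} holds. The block of \eqref{eq:theta} on $R$ is
\[
c_R[Q_{RR},M_{RR}]=\sum_{k\in R}(u_k-c_R\mu_k)E_k-\sum_{k\in R}(u'_k-c_R\mu_{\pi(k)})\tilde E_k .
\]
The matrix $B_R$ is bidiagonal in both bases $(e_k)$ and $(\tilde e_k)$, and the levels in $R$ are consecutive. Therefore
\[
[B_R,A_{RR}]=B_R+\sum_{k\in R}\mu_kE_k,\qquad [B_R,A_{RR}+M_{RR}]=B_R+\sum_{k\in R}\mu_{\pi(k)}\tilde E_k .
\]
The terms with service rates cancel, and we are left with
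\[
c_R[Q^-_R,M_{RR}]=\sum_{k\in R}(u_kE_k-u'_k\tilde E_k).
\]
The left side and all $\tilde E_k-E_k$ are strictly lower triangular, so $u'_k=u_k$. This is \eqref{eq:in}. By (4c), $\pi$ is a line permutation.

\medskip
\emph{Step 4: the interchange.} For each line, with nodes numbered $1,\ldots,m$, put
\[
v_j=e_1\prod_{i<j}\frac{Q+\mu_{\pi(i)}I}{\mu_{\pi(i)}},\qquad j=1,\ldots,m .
\]
Let $T$ be the $d\times d$ matrix with these rows. Its $k$-th row is a nonzero multiple of $\tilde e_k$ for $k\in F$, and it is $e_k$ for $k\notin F$. We have $v_jQ=\mu_{\pi(j)}(v_{j+1}-v_j)$ for $j<m$. The product over all $i\le m$ does not depend on $\pi$, and it maps $e_1$ to $e_mP$. Hence $v_mQ=\mu_{\pi(m)}(e_mP-v_m)$. The rows $e_mP$ and $\alpha$ are supported on first nodes of lines, so $T$ fixes them. Also, the rows of $T$ sum to one, because the first $m-1$ rows of $Q$ in a line sum to zero. Since $\beta=-Q\mathbf 1$, we obtain
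\[
\alpha T=\alpha,\qquad TQ=Q^\pi T,\qquad T\beta=\beta^\pi,
\]
where $Q^\pi$ and $\beta^\pi$ belong to $\N^\pi$.

By Lemma~\ref{lem:weber}, $\N^\pi$ is also equivalent to $\N'$. Let $\varphi^\pi$ be the homomorphism for this pair. For $X\in\mathcal A'$, both $Y=\varphi^\pi(X)$ and $Y=T\varphi(X)T^{-1}$ satisfy
\[
\alpha(Q^\pi)^i\,Y\,(Q^\pi)^j\beta^\pi=\alpha'Q'^iXQ'^j\beta',\qquad i,j\ge0 .
\]
They are equal by minimality. By \eqref{eq:tilde} and $(\mathrm H_\ell)$, we get $\varphi^\pi(E'_k)=E_k$ for all $k\in K\cup F$. This proves $(\mathrm H_{\ell+1})$.

\medskip
For large $\ell$, the sets $K$ and $K'$ contain all nodes of the two networks. So their node sets agree. Applying \eqref{eq:phi} to $E'_{k_0}Q'E'_{k_1}\cdots Q'E'_{k_n}$ shows that every sequence of nodes has the same weight in both. Inserting a null step at $k$ into a route multiplies its weight by $-\mu_k$, so $\mu'_k=\mu_k$. After division by the rates, the weight of a route without null steps is the probability that a customer takes this route. These probabilities determine $\alpha$ and $P$ by (ii). This completes the proof. \qed

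\subsection{Proof of Theorem~\ref{thm:population}}

We use the same induction. Under population equivalence, Lemmas~\ref{lem:subtract} and~\ref{lem:expansion} give only
\begin{equation}
\label{eq:two}
C'\mapsto C,\qquad [Q',C'A']+\Theta'-Z'\mapsto[Q,CA]+\Theta-Z .
\end{equation}
Step 1 needs only the first relation. In case (b), each nonempty $W$ is a single node, so Step 1 already yields $(\mathrm H_{\ell+1})$.

Consider case (a). An edge from a node of a class to a node of lower level in the same class would close a cycle. Hence $B=\Pi Q\Pi$ and $B'=\Pi'Q'\Pi'$. So $B'\mapsto B$, and Step 2 is valid as well. It remains to prove $Z'\mapsto Z$. Then \eqref{eq:two} implies \eqref{eq:three}, and Steps 3 and 4 apply without change.

Call the runs in $F$ and the single nodes of $K$ \emph{cells}. We know that $\Pi'_R\mapsto\Pi_R$ for every cell $R$. The numbers $a_k,b_k,c_k$ agree in the two networks for all $k\in K\cup F$. For $k\in K$, the reason is that $\alpha Q^iE_kQ^j\beta$ vanishes if $i<a_k$ or $j<b_k$, and equals $c_k$ at $(i,j)=(a_k,b_k)$.

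The part of $Z$ inside the cells is $\sum_{R\subset F}c_R\Pi_RQ\Pi_R$. A critical edge lies on a route of length $\ell$, and this route traverses in order every run of $F$ that it meets. So a critical edge from a cell $R$ to another cell $S$ goes from the last node $x$ of $R$ to the first node $z$ of $S$. Take any such pair of cells, not both in $K$, with $a_x+1+b_z=\ell$, and put $r_{xz}=0$ if the edge is absent. Since $\Pi_RQ^{b_x}\beta=g_xe_x^{\top}$ and $\alpha Q^{a_z}\Pi_S=f_ze_z$, we have
\[
r_{xz}=\alpha Q^{a_x}\Pi_RQ\Pi_SQ^{b_z}\beta,\qquad
r_{xz}E_xQE_z=\frac{r_{xz}^2}{c_xc_z}\,\Pi_RQ^{b_x}\beta\alpha Q^{a_z}\Pi_S .
\]
The same formulas hold for $\N'$. The first one gives $r'_{xz}=r_{xz}$, and the second one then gives $Z'\mapsto Z$. \qed

\section{Application to time reversibility}
\label{sec:application}

Let $\nu=\alpha(I-P)^{-1}$, and assume the stability condition $\lambda\nu_k<\mu_k$ for all $k$. The time reversal of the stationary queue length process is the stationary queue length process of a network $\N^*$ with the same $\lambda$ and $\mu$, and with routing
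\[
\alpha^*_k=\nu_kp_{k0},\qquad p^*_{kl}=\nu_lp_{lk}/\nu_k,\qquad p^*_{k0}=\alpha_k/\nu_k
\]
(see Section 2.4 of \cite{Kell1979}). Hence the stationary process $\{L(t)\}$ is time reversible if and only if $\N$ and $\N^*$ are population equivalent. For a single line, Weber's theorem shows that they are, as observed in \cite{CasaRousSedl2026}. The next theorem treats the feed-forward case raised there.

\begin{theorem}
\label{thm:reversible}
Fix a feed-forward routing. If no edge joins two different lines, then $\{L(t)\}$ is time reversible for all stable rates. Otherwise, for generic $\mu$, it is not time reversible at any stable arrival rate.
\end{theorem}

\begin{proof}
In the first case, $\N$ consists of lines in parallel, and $\N^*$ is obtained by reversing the order of the servers in each line. So Lemma~\ref{lem:weber} applies.

Now let $\mu$ be generic, with distinct entries, and suppose that $\{L(t)\}$ is reversible. The network $\N^*$ is feed-forward. By Theorem~\ref{thm:population}, some relabelling turns it into a network $\N^\pi$. An edge $k\to l$ is tight in $\N$ if and only if $l\to k$ is tight in $\N^*$. So the two networks have the same lines, regarded as sets. The relabelling maps each line to a line with the same set of service rates, and thus to itself.

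Suppose that $\N$ has an edge from a line $S$ to another line $T$. Then so does $\N^*$, which means that $\N$ has an edge from $T$ to $S$. Both edges go from a last node to a first node, so they close a cycle. This contradicts the feed-forward assumption.
\end{proof}

Exceptional rates do occur in this theorem. Let customers enter at node 1, go to node 2 or node 3, and leave through node 4. If $\mu_1=\mu_4$, then $\N^*$ is a relabelling of $\N$, and $\{L(t)\}$ is reversible.

On the other hand, some networks are irreversible for all rates. Let customers enter at node 1, and then either leave or, with probability $p\in(0,1)$, leave through node 2. By \eqref{eq:busy}, reversibility would make $\alpha e^{uQ}G(0)e^{vQ}\beta$ symmetric in $u$ and $v$. Lemma~\ref{lem:expansion} with $\ell=0$ gives $G(0)=(\alpha\beta)I+\beta\alpha-c_1E_1$. The first two terms contribute symmetric functions. The third contributes $-c_1e^{-\mu_1u}\,\alpha e^{vQ}\beta$. This is symmetric only if the sojourn time of a lone customer is exponential with rate $\mu_1$. That is impossible, since its mean is $1/\mu_1+p/\mu_2$.

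\section{Concluding remarks}
\label{sec:concluding}

We have shown that, for generic service rates, the interchange of servers in series is the only ambiguity left by end-to-end observation of a Jackson network. Condition (i) is just a normalization for the total population, because a self-loop can be absorbed into the service rate. For the record it is a restriction, since a self-loop changes the order of the customers in a queue.

Three questions are not settled here. First, we do not know whether Theorems~\ref{thm:record} and~\ref{thm:population} hold for all service rates, including equal ones. Second, we do not know whether the total population suffices for every network with feedback. In that case our argument does not separate $Z$ from the other terms of \eqref{eq:two}, and a further order of the expansion seems to be needed. Third, our results concern laws. They give no bound on the length of the observation that is needed to estimate the network.

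\appendix

\section{Proof of Lemma~\ref{lem:weber}}
\label{app:weber}

Weber's theorem \cite{Webe1979} is the following statement. If an initially empty series of exponential single server queues is fed at arbitrary fixed times, then the law of the departure process from the last queue does not depend on the order of the service rates.

It is enough to permute the rates in one line. Consider this line in isolation, with its queue length vectors as states. Let $\mathsf a$ be the matrix that adds a customer to the first node, and let $\mathsf b$ be the rate matrix of departures from the last node. Let $\mathsf h$ be the rest of the generator, including its diagonal. Given the input times, the density of the output times in $[0,t]$ is
\[
\Phi=\delta_0\,e^{s_0\mathsf h}\mathsf x_1e^{s_1\mathsf h}\cdots\mathsf x_ne^{s_n\mathsf h}\mathbf 1 .
\]
Here $\delta_0$ is the empty state, the $\mathsf x_i\in\{\mathsf a,\mathsf b\}$ list the inputs and outputs in order, and the $s_i$ are the gaps between them. By Weber's theorem and continuity, $\Phi$ is symmetric in the rates for all $s_i\ge0$.

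In the network, list all external arrivals and service completions in $[0,t]$ with their destinations, but omit the moves along the tight edges of the line. The density of this list is $\Phi$ times a factor that does not involve the rates of the line. A direct return from its last node to its first node appears as $\mathsf b$ followed by $\mathsf a$ with gap zero. Hence the law of the list is invariant under the permutation. Customers leave the line in the order in which they enter it, so the list determines the record up to time $t$. \qed

\section{Proof of Lemma~\ref{lem:minimal}}
\label{app:minimal}

Let $V_k$ be the number of visits of a customer to node $k$, and let $p_0$ be the column of exit probabilities. For $z\in[0,\infty)^d$, put
\[
\psi(z)=\mathbb E\prod_{k}(1+z_k)^{-V_k}=\alpha(I+\diag(z)-P)^{-1}p_0=\frac{\eta(z)}{\chi(z)},
\]
where $\chi(z)=\det(I+\diag(z)-P)$. The polynomials $\eta$ and $\chi$ have degree at most one in each variable. If they had a common factor involving $z_k$, then $\psi$ would not depend on $z_k$, contrary to (ii). So they are coprime.

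The substitution $z\to sz$ is an automorphism of $\R[s,s^{-1},z]$, and $\chi(0)\ne0$. Hence $\eta(sz)$ and $\chi(sz)$ are coprime in $\R[s,z]$, and also in $\R(z)[s]$ by Gauss's lemma. Thus some combination of them with polynomial coefficients is a nonzero polynomial $\rho(z)$.

Take $z_k=1/\mu_k$ with $\rho(z)\ne0$. Then $\eta(sz)$ and $\chi(sz)$ have no common root in $s$, and the latter has degree $d$. Therefore the reduced denominator of $\alpha(sI-Q)^{-1}\beta=\psi(sz)$ has degree $d$. If the rows $\alpha Q^i$ or the columns $Q^i\beta$ spanned a proper subspace, the restriction of $Q$ to this subspace would give a denominator of smaller degree. Hence $\N$ is minimal. \qed

\end{document}
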